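\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{{\mathbf R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rc}{{\rm Ric}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Lie}{\pounds}
\newcommand{\Al}{\mathcal A}
\newcommand{\td}{\tilde{\sf d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lipschitz null splitting theorem]
{A null splitting theorem for locally Lipschitz Lorentzian metrics}
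\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Galloway's null splitting theorem from smooth metrics to locally
Lipschitz metrics on non-totally imprisoning spacetimes. Under null completeness
and the distributional null energy condition, every null line lies in a closed,
achronal, totally geodesic null hypersurface of the optimal class $C^{1,1}$.
The proof rests on a null counterpart of the elliptic $p$-d'Alembert operator used
by Braun, Gigli, McCann, Ohanyan and S\"amann for timelike lines. It expresses the
expansion of a null graph as a uniformly elliptic operator in divergence form whose
coefficients involve no derivatives of the metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In general relativity the null energy condition expresses that gravity focuses
light. Focusing tends to destroy the achronality of a light ray, so a spacetime
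which contains a null line, meaning an inextendible achronal causal curve, should
be exceptional. Galloway's null splitting theorem \cite{Galloway00} confirms this.
In a smooth, null geodesically complete spacetime obeying the null energy
condition, each null line lies in a closed, achronal, totally geodesic null
hypersurface. This is the null counterpart of the splitting theorems of
Cheeger--Gromoll \cite{CG} and of Eschenburg \cite{Eschenburg}, Galloway
\cite{Galloway89} and Newman \cite{Newman}. It underlies uniqueness theorems for
Minkowski space \cite{Galloway00} and for the anti-de Sitter soliton \cite{GSW}.
However, the metrics which model impulsive gravitational waves and thin shells are
only Lipschitz, and their curvature may be concentrated on the very hypersurface
which the theorem is meant to produce.

The singularity theorems of Hawking and Penrose were proved for $C^1$ metrics by
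Graf \cite{Graf}. In the same class Kunzinger--Ohanyan--Schinnerl--Steinbauer
\cite{KOSS} obtained the Hawking--Penrose theorem, ruling out null lines by a
genericity assumption. For Lipschitz metrics, Calisti--Graf--Hafemann--Kunzinger--Steinbauer
\cite{CGHKS} proved Hawking's theorem, and Braun--S\'alamo Candal \cite{BSC}
developed timelike comparison theory. The former authors note that null focusing
would require a null version of their segment inequality. A synthetic theory of
the null energy condition is due to Cavalletti--Manini--Mondino \cite{CMM,CMMsurvey}.
These works do not address the rigidity caused by a null line, and we know of no
version of Galloway's theorem for metrics which fail to be $C^2$. His proof applies the
maximum principle of Andersson--Galloway--Howard \cite{AGH} to smooth support
hypersurfaces with one-sided bounds on their second fundamental forms. Such
barriers are unavailable when the curvature is unbounded.

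For timelike lines, Braun, Gigli, McCann, Ohanyan and S\"amann overcame the
analogous obstacle and proved the splitting theorem for $C^1$ metrics
\cite{BGMOS2}, building on \cite{BGMOS1} and on Beran et al.\ \cite{Octet}; see
also Braun \cite{BraunGauge}. Their idea is to replace $\Box=\dive\nabla$ by an
operator which agrees with it on solutions of the eikonal equation, but is
elliptic and has divergence form. Comparison inequalities for such an operator
survive approximation of the metric, and the maximum principle for weak solutions
applies to them. Their choice is the $p$-d'Alembertian with $p<1$, which up to a
factor is
\begin{equation}\label{e:pbox}
\Box u-\Big(1-\frac p2\Big)\frac{\nabla u}{|du|^2}\big(g(du,du)\big).
\end{equation}
This is meaningless when $du$ is null. Here we set $p=0$ in \eqref{e:pbox} and
replace the singular vector field $\nabla u/|du|^2$ by a fixed timelike field $T$
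with $Tu=1$. On a null level set of $u$, the resulting expression
\begin{equation}\label{e:nullbox}
\Box u-T\big(g(du,du)\big)
\end{equation}
equals the null expansion. If $T=\p_t$ and $u=t-f(x)$, it becomes a uniformly
elliptic operator in divergence form acting on $f$. We use this operator to prove
the null splitting theorem for Lipschitz metrics.

We first fix terminology. A {\bf Lipschitz spacetime} $(M,g)$ is a connected,
second countable, smooth manifold of dimension $n\ge3$, with a time oriented,
locally Lipschitz metric of signature $(+,-,\dots,-)$. Causal curves are locally
Lipschitz. The relation $\ll$ and the open sets $I^\pm$ are defined by piecewise
smooth timelike curves. By Chru\'sciel--Grant \cite{ChG}, Lipschitz timelike
curves give the same sets, and $x\ll y\le z$ implies $x\ll z$. The spacetime is
{\bf non-totally imprisoning} if no future or past inextendible causal curve stays
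in a compact set. Equivalently, the causal curves in any compact set have
uniformly bounded Riemannian length; see S\"amann \cite{Saemann}. Every strongly
causal or globally hyperbolic spacetime has this property.

The Christoffel symbols $\Gamma$ are locally bounded, and geodesics are understood
in the sense of Filippov, as in \cite{Steinbauer,LLS}. In a chart, let
$\mathbf\Gamma(x)$ be the intersection over $\delta>0$ of the closed convex hulls
of the essential range of $\Gamma$ on $B_\delta(x)$. A {\bf geodesic} is a
$C^{1,1}_{loc}$ curve with $\gamma''\in-\mathbf\Gamma(\gamma)(\gamma',\gamma')$
a.e. For $g\in C^1$ this is the usual notion. A {\bf null ray} is an achronal
geodesic $\gamma:[0,b)\to M$ with nonzero null velocity and no endpoint at $b$.
It is {\bf complete} if $b=\infty$. In a null geodesically complete spacetime all
null rays are complete.

The Ricci tensor lies in $W^{-1,\infty}_{loc}$, so it can be multiplied by
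Lipschitz functions.

\begin{definition}[Null energy condition; distributionally]\label{D:NEC}
The {\bf null energy condition} holds if $\Rc(X,X)$ is a nonnegative distribution
for every locally defined, Lipschitz, null vector field $X$.
\end{definition}

For $g\in C^1$ our proof tests this only on $C^1$ null fields, where it follows
from the condition used in \cite{Graf,KOSS}.

A $C^{1,1}$ null hypersurface $H$ carries the degenerate metric $q=-g|_{TH}\ge0$
and a nonvanishing null tangent field $k$, both locally Lipschitz. Its
{\bf second fundamental form} is $B=\frac12\Lie_kq$, which is defined a.e.\ on
$H$. We call $H$ {\bf totally geodesic} if $B=0$. If $g\in C^1$ and $H\in C^2$,
then $B(X,Y)=-g(\nabla_Xk,Y)$, and this is the classical notion.

\begin{theorem}[Nonsmooth null splitting theorem]\label{T:main}
Let $(M,g)$ be a non-totally imprisoning Lipschitz spacetime which satisfies the
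null energy condition and whose null rays are complete. Let $\eta$ be a null line.
Then the connected components of $\p I^+(\eta)$ and $\p I^-(\eta)$ containing
$\eta$ coincide, and this set $H$ has the following properties:
\begin{itemize}
\item[-] $H$ is a closed, achronal, embedded $C^{1,1}$ null hypersurface without
boundary, and it is ruled by null lines;
\item[-] $H$ is totally geodesic;
\item[-] if $g\in C^r$ for an integer $r\ge1$, then $H$ is of class $C^{r+1}$;
\item[-] if $\Sigma$ is a smooth spacelike Cauchy hypersurface and $S=H\cap\Sigma$,
then there is a locally bi-Lipschitz homeomorphism $\Phi:\R\times S\to H$ with
$\Phi^*q=q|_{TS}$ a.e., the right side being independent of the $\R$ factor.
\end{itemize}
\end{theorem}

We deduce this from a statement about pairs of horizons. A {\bf past set} is an
open set $P$ with $I^-(P)\subset P$. Its boundary is an achronal Lipschitz
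hypersurface.

\begin{definition}[Complete horizons]\label{D:horizon}
A past set $P$ is {\bf escaping} if for each $x\in P$ and each compact $K\subset M$
there is $y\in P\setminus K$ with $x\ll y$. If in addition every future directed
null ray in $\p P$ is complete, we call $\p P$ a {\bf complete future horizon}.
Complete past horizons $\p F$ are defined by reversing time.
\end{definition}

\begin{theorem}[Touching horizons]\label{T:touch}
Let $(M,g)$ be a non-totally imprisoning Lipschitz spacetime satisfying the null
energy condition. Let $\p P$ be a complete future horizon and $\p F$ a complete
past horizon, with $P\cap F=\emptyset$. Then $\p P\cap\p F$ is open and closed in
both $\p P$ and $\p F$. If nonempty, it is a totally geodesic $C^{1,1}$ null
hypersurface, which is of class $C^{r+1}$ when $g\in C^r$, $r\ge1$.
\end{theorem}

\begin{remark}[The regularity of $H$ is optimal]{\rm
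Let $\varphi\in C^{1,1}(\R)\setminus C^2(\R)$ with $\varphi(0)=0$. On $\R^3$ consider
$g=(dt+\varphi'(y)\,dy)^2-dx^2-dy^2$. Its only nonzero Christoffel symbol is
$\Gamma^t_{yy}=\varphi''$, so $g$ is Ricci flat and complete. It is the pullback
of the Minkowski metric by a $C^{1,1}$ diffeomorphism. For the null line
$s\mapsto(s,s,0)$ one finds $H=\{t=x-\varphi(y)\}$, which is not $C^2$.}\fr
\end{remark}

\begin{remark}[On the causality hypothesis]{\rm
For smooth metrics Galloway needs no causality condition. We need non-total
imprisonment to construct approximating horizons. Global hyperbolicity, which is
assumed in \cite{BGMOS2}, is not required.}\fr
\end{remark}

Our proof runs as follows. We smooth the metric so that the null energy condition
fails by an error which is bounded and small in $L^1$ (Lemma~\ref{L:approx}); for
timelike directions such estimates are due to \cite{CGHKS}. This says nothing about
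the error on a given hypersurface. We therefore approximate a horizon by a whole
family of null hypersurfaces, the level sets of a uniformly Lipschitz function
(Lemma~\ref{L:optical}), and select one on which the error is small. A null segment
inequality, in the spirit of Cheeger--Colding \cite{CC} and \cite{CGHKS}, then
bounds its expansion from below (Proposition~\ref{P:approx}). Since the operator
\eqref{e:nullbox} has divergence form, this bound passes to the limit
(Corollary~\ref{C:sub}). The distance between a future and a past horizon is then a
nonnegative supersolution of a linear equation with bounded coefficients. It obeys
a weak Harnack inequality (Proposition~\ref{P:harnack}), so horizons which touch
must agree. This part follows the plan of \cite{BGMOS2}.

Their final step, which inserts a smoothing of the Busemann function into a Bochner
identity, is not available to us, because distributional curvature cannot be
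restricted to a hypersurface. Instead we show that the second fundamental forms of
the approximating horizons tend to zero in measure. We use ellipticity a second
time, through a weak type $(1,1)$ estimate proved for our purposes in the appendix,
to show that their concentrations do not contribute to the limit
(Proposition~\ref{P:structure}).

\section{Null curvature bounds and smooth approximations}

From now on $(M,g)$ is a non-totally imprisoning Lipschitz spacetime satisfying the
null energy condition. Fix a smooth future timelike vector field $T$ and a complete
smooth Riemannian metric $\tilde g$ with distance $\td$. Fix $o\in M$, and put
$\rho=\td(o,\cdot)$ and $\Omega_R=\{\rho<R\}$. Objects with an index $\eps$ refer to
the metric $g_\eps$ of the next lemma. We write $s_-=\max\{-s,0\}$.

\begin{lemma}[Good approximation]\label{L:approx}
There are smooth Lorentzian metrics $g_\eps$, defined near any given compact set for
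all small $\eps>0$, with the following properties. All constants are local and
independent of $\eps$.
\begin{itemize}
\item[(i)] $|g_\eps-g|\le C\eps$ and $|\p g_\eps|\le C$, and every $g_\eps$-causal
vector is $g$-timelike.
\item[(ii)] In a chart, $\Gamma_\eps(x)$ lies within $C\eps$ of the closed convex hull
of the essential range of $\Gamma$ on $B_{C\eps}(x)$.
\item[(iii)] The continuous functions
\[
e_\eps(x):=\max\{\Rc_\eps(v,v)_-:\ v\in T_xM,\ g_\eps(v,v)=0,\ g_\eps(v,T)=1\}
\]
are locally uniformly bounded and tend to zero in $L^1_{loc}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\chi_\alpha)$ be a locally finite smooth partition of unity with compact
supports in charts. Let $g^\alpha_\eps$ be the convolution of $g$, in the chart
$\alpha$, with a standard mollifier $\zeta_\eps$ supported in $B_\eps$. Choose a
smooth timelike one-form $\vartheta$ and, as in \cite{ChG,Graf}, set
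\[
g_\eps=\sum_\alpha\chi_\alpha g^\alpha_\eps-\eps\,c\,\vartheta\otimes\vartheta .
\]
If the smooth positive function $c$ is large enough, (i) holds. Each
$g_\eps^\alpha$ is an average of pullbacks of $g$ by diffeomorphisms which are
$C\eps$-close to the identity in $C^2$. Together with $\sum\p\chi_\alpha=0$ this
gives (ii).

For (iii), let $x$ be a Lebesgue point of $\p g$ and put
\[
o_\eps(x)=\eps+\sum_\alpha\eps^{-n}\int_{B_\eps(x)}|\p g(y)-\p g(x)|\,dy,
\]
summing over the finitely many charts in use near $x$. These functions are locally
uniformly bounded and tend to zero a.e., so it suffices to show $e_\eps\le Co_\eps$.
At $x$ we have
\begin{equation}\label{e:jets}
|g^\alpha_\eps-g|\le C\eps,\qquad|\p g_\eps^\alpha-\p g|\le Co_\eps,\qquad
|\p^2g^\alpha_\eps|\le Co_\eps/\eps .
\end{equation}
In coordinates, $\Rc(v,v)=\mathsf A(g;v)\cdot\p^2g+\mathsf Q(g,\p g;v)$, where
$\mathsf A$ and $\mathsf Q$ are smooth functions of their arguments.

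Let $v$ be as in the definition of $e_\eps(x)$. Apply the Gram--Schmidt process for
$g_\eps$ and for $g$ to one smooth frame beginning with $T$. Let $X$ be the vector
field whose components in the $g$-frame are constant and equal to those of $v$ in the
$g_\eps$-frame. Then $X$ is $g$-null, uniformly Lipschitz, and $|X-v|\le C\eps$ on
$B_\eps(x)$. In the chart $\alpha$ put $\mathsf A_0=\mathsf A(g^\alpha_\eps(x);v)$.
The function $\psi(y)=[\mathsf A(g(y);X(y))-\mathsf A_0]\,\zeta_\eps(x-y)$ is supported
in $\bar B_\eps(x)$ and satisfies $|\p\psi|\le C\eps^{-n}$. Hence
\[
|\langle\p^2g,\psi\rangle|=\Big|\int(\p g(y)-\p g(x))\cdot\p\psi(y)\,dy\Big|\le Co_\eps(x).
\]
Testing the null energy condition and using \eqref{e:jets}, we obtain
\begin{align*}
0\le\langle\Rc(X,X),\zeta_\eps(x-\cdot)\rangle
&=\mathsf A_0\cdot\p^2g^\alpha_\eps(x)+\mathsf Q(g(x),\p g(x);v)+O(o_\eps)\\
&=\Rc[g^\alpha_\eps](v,v)+O(o_\eps).
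\end{align*}
Finally, work in a single chart. Since $\sum\chi_\alpha=1$, \eqref{e:jets} gives
$\p g_\eps=\p g+O(o_\eps)$ and
$\p^2g_\eps=\sum\chi_\alpha\p^2g^\alpha_\eps+O(o_\eps)$ at $x$. The Ricci tensor is
affine in the second derivatives, so \eqref{e:jets} also gives
$\Rc_\eps=\sum\chi_\alpha\Rc[g_\eps^\alpha]+O(o_\eps)$. Thus
$\Rc_\eps(v,v)\ge-Co_\eps(x)$.
\end{proof}

\section{The expansion of a null graph is an elliptic operator}

A {\bf box} is a coordinate domain $U=(-a,a)\times D$, relatively compact in a larger
chart, in which $T=\p_t$. Here $D\subset\R^{n-1}$ is a ball centered at $0$. We require
that, for some $\Lambda$, the vectors $\p_t+v$ with $|v|\le1/\Lambda$ are timelike on
$\bar U$, and that $D$ has radius less than $a/(4\Lambda)$. Every point is the center
of a box. The box {\bf fits} a past set $P$ if $\p P$ contains a point $(t_0,0)$ with
$|t_0|<a/4$. In that case $P\cap U=\{t<f(x)\}$ for a $\Lambda$-Lipschitz function $f$
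with $|f|<a/2$. The same applies to future sets, and to $g_\eps$ for small $\eps$. We
identify the graph of $f$ with $D$. Latin indices run from $1$ to $n-1$, and the index
$0$ refers to $t$.

Given such a function $f$, put
\begin{gather*}
G(x)=g(f(x),x),\qquad k^\mu=G^{\mu0}-G^{\mu l}\p_lf,\\
X_i=\p_i+\p_if\,\p_t,\qquad \m=|\det G|^{1/2}dx .
\end{gather*}
Thus $k$ is the gradient of $u=t-f$, and $g(k,T)=1$. The graph is null at $x$ exactly
when $k$ is tangent to it, that is, $k=k^iX_i$. The measure $\m$ is the restriction of
$|\iota_T\vol|$ to the graph, so it does not depend on the box. Define the distribution
\begin{equation}\label{e:L}
\Lop f:=\p_i\big(|\det G|^{1/2}k^i\big)=\p_i\big(a^{il}\p_lf+b^i\big),
\end{equation}
where $a^{il}=-|\det G|^{1/2}G^{il}$ and $b^i=|\det G|^{1/2}G^{i0}$. For smooth data
with null graph, the chain rule shows that $\Lop f$ is $|\det G|^{1/2}$ times
\eqref{e:nullbox}.

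If $f$ is locally semiconvex, let $\Al$ be the set of its {\bf Alexandrov points}. At
these points $f$ has a second order expansion and $\nabla f$ is differentiable
relative to its domain. The set $\Al$ has full measure, and we take it to be Borel. The
pointwise Hessian is the density of the measure $D^2f$, whose singular part is positive
semidefinite. The use of Alexandrov points on horizons goes back to
Chru\'sciel--Delay--Galloway--Howard \cite{CDGH}. The expansion was treated as a
measure by Minguzzi \cite{Minguzzi}, and $\m$ is the rigged measure of \cite{CMM}.

\begin{lemma}[Ellipticity of the expansion]\label{L:elliptic}
\begin{itemize}
\item[(i)] The matrix $a$ is uniformly positive definite. The coefficients $a$ and $b$
are Lipschitz functions of $(f(x),x)$. The constants depend only on $g$ and the box,
and may be taken uniform along $g_\eps$.
\item[(ii)] Suppose the graph is null a.e. At each point where it is null and where $G$
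and $\nabla f$ are differentiable, $B=\frac12\Lie_kq$ is given by
\begin{equation}\label{e:B}
\begin{split}
B_{il}&=\p_i\p_lf+Q_{il},\\
2Q_{il}&:=\p_iG(k,X_l)+\p_lG(k,X_i)-k^m\p_mG(X_i,X_l).
\end{split}
\end{equation}
Moreover $B(k,\cdot)=0$. The $q$-trace $\theta$ of $B$ on $k^\perp/\R k$ satisfies
$\Lie_k\m=\theta\,\m$.
\item[(iii)] If $g$ is smooth and $f$ is locally semiconvex with null graph, then
$\Lop f-\theta\,\m$ is a nonnegative singular measure.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A nonzero covector $\xi_i\,dx^i$ annihilates the timelike vector $\p_t$, so it is
spacelike.

(ii) We have $q_{il}=-G(X_i,X_l)$ and $\p_iX_l=\p_lX_i$. Differentiating
$k=k^mX_m$ therefore gives
\[
(\Lie_kq)_{il}=-k^m\p_mG(X_i,X_l)-G(\p_ik,X_l)-G(X_i,\p_lk).
\]
Differentiating $G(k,\cdot)=dt-df$ gives $G(\p_ik,X_l)=-\p_i\p_lf-\p_iG(k,X_l)$, and
\eqref{e:B} follows. Since $q(k,\cdot)=0$, also $B(k,\cdot)=0$. Since $g(k,T)=1$,
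tangent vectors $Y_1,\dots,Y_{n-2}$ satisfy
\begin{equation}\label{e:area}
\m(k,Y_1,\dots,Y_{n-2})=\det\big(q(Y_\alpha,Y_\beta)\big)^{1/2}.
\end{equation}
Extend the $Y_\alpha$ so that they commute with $k$ at the given point, and
differentiate \eqref{e:area} along $k$. This yields $\Lie_k\m=\theta\,\m$.

(iii) By (i), $\Lop f$ is the sum of the measure $a^{il}\p_i\p_lf$ and a bounded
function. Its singular part is nonnegative. By (ii) its absolutely continuous part is
$\theta\,\m$.
\end{proof}

We write $|B|$ for the Hilbert--Schmidt norm of $B$ on $k^\perp/\R k$. In a box it is
uniformly comparable to the Euclidean norm of the matrix $(B_{il})$.

The next lemma concerns a smooth spacetime $(\Omega,g)$, to be taken later as
$(\Omega_R,g_\eps)$. Let $N$ be the boundary of a past set in $\Omega$. Assume that
every point of $N$ is the initial point of a null geodesic which lies in $N$ and is
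future inextendible in $\Omega$. We call these geodesics {\bf generators}. Let $N$ be
the graph of $f$ in some box.

For $x\in\Al$, let $\gamma$ be the generator with $\gamma'(0)=k(x)$; see (i) below.
Let $\hat B(\lambda)$ solve the Riccati equation
\[
\hat B'+\hat B^2+\mathsf R=0,\qquad\hat B(0)=B(x),
\]
on $\gamma'^\perp/\R\gamma'$. Here $\mathsf R$ is the curvature endomorphism, with
$\tr\mathsf R=\Rc(\gamma',\gamma')$. Put $\nu=g(\gamma',T)$, introduce the parameter
$\sigma=\int_0^\lambda\nu$, and define
\[
\Psi_\sigma(x)=\gamma(\lambda),\qquad B_x(\sigma)=\hat B(\lambda)/\nu(\lambda),\qquad
\theta_x(\sigma)=\tr B_x(\sigma).
\]
Note that
\begin{equation}\label{e:nu}
\frac{d\log\nu}{d\sigma}=g(v,\nabla_vT),\qquad v=\gamma'/\nu .
\end{equation}
For the metrics $g_\eps$ the right side is locally bounded, uniformly in $\eps$.

\begin{lemma}[Flow along generators]\label{L:flow}
\begin{itemize}
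\item[(i)] The function $f$ is locally semiconvex. Wherever it is differentiable, the
graph is null and the generator is unique and tangent to $k$.
\item[(ii)] $\hat B$ exists along the whole generator. For every $\lambda_1>0$ in its
domain,
\begin{equation}\label{e:ray}
\tr\hat B(0)+\frac{n-2}{\lambda_1}+\int_0^{\lambda_1}\Rc(\gamma',\gamma')_-\,d\lambda
\ge\int_0^{\lambda_1}\Big|\Big(1-\frac\lambda{\lambda_1}\Big)\hat B+\frac{I}{\lambda_1}\Big|^2d\lambda .
\end{equation}
\item[(iii)] $\Psi_\sigma$ is injective. For Borel sets $E$ in its domain and Borel
functions $\psi\ge0$ on $N$,
\begin{equation}\label{e:jac}
\int_E\psi(\Psi_\sigma x)\exp\Big(\int_0^\sigma\theta_x\Big)\,d\m(x)=\int_{\Psi_\sigma(E)}\psi\,d\m .
\end{equation}
\item[(iv)] For each $\sigma$, we have $B(\Psi_\sigma x)=B_x(\sigma)$ for a.e.\ $x$ such
that $\Psi_\sigma x$ lies in the box.
\end{itemize}
\end{lemma}

\begin{proof}
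A generator is achronal and continues beyond each of its points. Hence it contains no
pair of conjugate points \cite[Ch.~10]{ONeill}. Let $\gamma$ be a generator from $x$,
and let $z=\gamma(\lambda')$ with $\lambda'>0$. The past null geodesics from $z$ close
to $\gamma$ sweep out a smooth null hypersurface along $\gamma|_{[0,\lambda')}$. It
lies in the closure of the past set. So near $x$ it is the graph of a smooth function
$f^z\le f$ with $f^z(x)=f(x)$.

(i) Take $z$ at a fixed small parameter distance from $x$. Then the Hessians of the
support functions $f^z$ at $x$ are locally uniformly bounded, so $f$ is locally
semiconvex. If $f$ is differentiable at $x$, then $\nabla f(x)=\nabla f^z(x)$, which
determines the direction of $\gamma$.

(ii) For $x\in\Al$, \eqref{e:B} shows $B(x)\ge B^z(x)$, where $B^z$ belongs to the cone
from $z$. By Riccati comparison, $\hat B\ge B^z$ persists along $\gamma$. Also
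$\hat B'\le-\mathsf R$. Thus $\hat B$ exists on $[0,\lambda')$, and $\lambda'$ was
arbitrary. With $\phi=1-\lambda/\lambda_1$ the Riccati equation gives
\[
(\phi^2\tr\hat B)'=-|\phi\hat B-\phi'I|^2+(n-2)\phi'^2-\phi^2\Rc(\gamma',\gamma').
\]
Integrating over $[0,\lambda_1]$ proves \eqref{e:ray}.

(iii) Suppose $\Psi_\sigma x=\Psi_\sigma x'$ with $x\ne x'$. Then the two generators
arrive with different tangents. Following the first and continuing along the second
gives a broken null geodesic in $N$, which contradicts achronality.

Next, write $\Psi_\sigma=\pi\circ\varphi_\sigma\circ k$. Here $\varphi_\sigma$ is the
reparametrized geodesic flow on the bundle of null vectors with $g(v,T)=1$, and $\pi$
is the projection to the base. The flow is smooth, and $k$ is differentiable relative to
$\Al$. So the domain of $\Psi_\sigma$ is a countable union of sets on which
$\Psi_\sigma$ is Lipschitz, and the area formula applies \cite[3.1.8, 3.2.5]{Federer}.
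The differential at $x$ depends only on the first jet of $k$ there. It is therefore
given by Jacobi fields, exactly as for a smooth null hypersurface. It sends $k(x)$ to
$\varphi_\sigma(k(x))$, and on $k^\perp/\R k$ it is the solution of $dJ/d\sigma=B_xJ$
with $J(0)=I$. By \eqref{e:area}, its Jacobian with respect to $\m$ is
$\det J=\exp\int_0^\sigma\theta_x$.

(iv) By (iii), preimages of null sets are null. So $\Psi_\sigma x\in\Al$ for a.e.\ $x$
under consideration, and then $k(\Psi_\sigma x)=\varphi_\sigma(k(x))$ by (i).
Differentiate this identity at density points. Since $d\Psi_\sigma$ is invertible, the
first jet of $k$ at $\Psi_\sigma x$ is the image under $d\varphi_\sigma$ of its jet at
$x$. This is the Jacobi evolution, so $B(\Psi_\sigma x)=B_x(\sigma)$.
\end{proof}

\section{A horizon is approximated by level sets of Lipschitz optical functions}

\begin{lemma}[Equi-Lipschitz optical functions]\label{L:optical}
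Let $P$ be an escaping past set and $R>0$. For small $\eps$ there are functions
$u_\eps:\Omega_R\to[-1,0]$ such that:
\begin{itemize}
\item[(i)] $u_\eps$ is locally Lipschitz, with a constant $\Lambda_R$ independent of
$\eps$;
\item[(ii)] $u_\eps=0$ outside $P$, and $\limsup_{\eps\to0}\max_Ku_\eps<0$ for each
compact $K\subset P\cap\Omega_R$;
\item[(iii)] for $-1<s<0$, the set $\{u_\eps<s\}$ is a past set of $(\Omega_R,g_\eps)$,
and its boundary $N_{\eps,s}$ in $\Omega_R$ satisfies the hypotheses of
Lemma~\ref{L:flow}.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tau=-\min\{1,\td(\cdot,M\setminus P)\}$. For a piecewise smooth future
$g_\eps$-timelike curve $c:[0,1]\to\Omega_{R+4}$, define the cost
\[
\mathcal J(c)=\max\big\{\tau(c_1),\ R+1-\rho(c_1),\ \max_{[0,1]}\rho\circ c-R-3\big\}\ge-1 .
\]
Let $u_\eps(x)$ be the minimum of $0$ and $\inf\{\mathcal J(c):c_0=x\}$. The cost is
$1$-Lipschitz for the uniform distance between curves. A curve of negative cost stays
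in $\Omega_{R+3}$ and ends in $P\setminus\Omega_{R+1}$.

(i) A curve $c$ of negative cost is $g$-timelike, so its $\tilde g$-length is bounded
in terms of $R$. Cut it into a bounded number of arcs, each lying well inside one of
finitely many charts. These charts carry $g_\eps$-orthonormal frames $E_\mu$ which are
Lipschitz uniformly in $\eps$. On each arc write $c'=\alpha^\mu E_\mu(c)$.

Let $x'$ be close to $c_0$. Starting from $x'$, solve
$\bar c'=\alpha^\mu E_\mu(\bar c)$ arc by arc with the same coefficients
$\alpha^\mu$. Then $\bar c$ is $g_\eps$-timelike. By Gronwall's inequality it stays
within $\Lambda_R\,\td(c_0,x')$ of $c$. Hence
$u_\eps(x')\le u_\eps(x)+\Lambda_R\,\td(x,x')$ for nearby points with $u_\eps(x)<0$.
If $u_\eps(x)=0$ this inequality is trivial.

(ii) If $\mathcal J(c)<0$, then $c_0\ll c_1\in P$, so $c_0\in P$. Conversely let
$x\in P\cap\Omega_R$. Since $P$ is escaping, there is a timelike curve in $P$ from $x$
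which reaches $\{\rho=R+2\}$. Stop it when it first does so. It then has negative
cost, and it is $g_\eps$-timelike for all small $\eps$. By (i), the resulting bound on
$u_\eps(x)$ is locally uniform in $x$.

(iii) Preceding a curve by a timelike arc in $\Omega_R$ does not change its cost.
Hence the open set $P'=\{u_\eps<s\}$ is a past set. Removing an initial arc does not
increase the cost. So each point of $P'$ starts a timelike curve in $P'$ which is
future inextendible in $\Omega_R$, namely the initial part of a curve of cost less
than $s$.

By the limit curve theorem for the smooth metric $g_\eps$, each $x\in N_{\eps,s}$
starts a causal curve in the closure of $P'$ which is future inextendible in
$\Omega_R$. It cannot enter $P'$, since otherwise $x\in P'$. So it lies in the
achronal set $N_{\eps,s}$, and is a null geodesic after reparametrization.
\end{proof}

\section{The graph of a complete future horizon is a subsolution}

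\begin{proposition}[Almost nonnegative expansion]\label{P:approx}
Let $\p P$ be a complete future horizon, given by the graph of $f$ in a box which fits
$P$. Then there are metrics $g_j=g_{\eps_j}$ with $\eps_j\to0$, and hypersurfaces $N_j$
as in Lemma~\ref{L:flow} for $g_j$, whose graph functions $f_j$ are $\Lambda$-Lipschitz
and converge uniformly to $f$. Moreover, there are constants $c,\sigma_0>0$ and
functions $\omega_j\ge0$ with $\omega_j\to0$ in $L^1(D)$ such that
\begin{equation}\label{e:key}
\theta_j(x)+\omega_j(x)\ge c\int_0^{\sigma_0}|B_{j,x}(\sigma)|^2\,d\sigma
\qquad\text{for a.e. }x\in D .
\end{equation}
\end{proposition}

\begin{proof}
Fix $R$ so large that the box lies in $\Omega_{R-3}$. Constants $C_R$ may depend on $R$
and on the box, but not on $\eps$.

{\sc Step 1: choice of the level.} Let
$\delta_\eps=\eps+\|e_\eps\|_{L^1(\Omega_R)}^{1/2}$, which tends to zero by
Lemma~\ref{L:approx}. Since $N_{\eps,s}\subset\{u_\eps=s\}$, the coarea formula and
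Lemma~\ref{L:optical}(i) give
\[
\int_{-\delta_\eps}^0\int_{N_{\eps,s}}e_\eps\,d\m_\eps\,ds\le C_R\|e_\eps\|_{L^1(\Omega_R)} .
\]
So there is $s_\eps\in(-\delta_\eps,0)$ for which $N_\eps:=N_{\eps,s_\eps}$ satisfies
\begin{equation}\label{e:level}
\int_{N_\eps}e_\eps\,d\m_\eps\le C_R\,\delta_\eps .
\end{equation}
By Lemma~\ref{L:optical}(ii), the set $\{u_\eps<s_\eps\}$ lies in $P$ and eventually
contains any given compact subset of $P\cap\Omega_R$. In particular the box fits it, and
the graph function $f_\eps$ of $N_\eps$ converges uniformly to $f$.

{\sc Step 2: a null segment inequality.} Let $x$ be an Alexandrov point of $f_\eps$. Its
generator $\gamma$ is inextendible in $\Omega_R$ and has $\tilde g$-length at most
$C_R$. Therefore $\rho\to R$ along it. Let $\lambda_1(x)$ and $\sigma_1(x)$ be the
values of $\lambda$ and $\sigma$ at which it first reaches $\{\rho=R-1\}$. Along the
whole generator we have $\sigma\le C_R$, and $1/C_R\le\nu\le C_R$ by \eqref{e:nu}.

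After any $\sigma\le\sigma_1(x)$, the generator runs for an affine length at least
$1/C_R$ before it reaches $\{\rho=R-\frac12\}$. The inequality \eqref{e:ray} follows
from the Riccati equation alone, so we may apply it to that segment. As $e_\eps$ is
bounded, it yields
\[
\theta_x(\sigma)\ge-C_R\qquad\text{for }0\le\sigma\le\sigma_1(x).
\]
The Jacobian in \eqref{e:jac} is thus at least $1/C_R$ in this range. Put
\[
E_\eps(x)=\int_0^{\lambda_1(x)}\Rc_\eps(\gamma',\gamma')_-\,d\lambda
\le C_R\int_0^{\sigma_1(x)}e_\eps(\Psi_\sigma x)\,d\sigma .
\]
Fubini's theorem, \eqref{e:jac} and \eqref{e:level} give
\begin{equation}\label{e:segment}
\int_DE_\eps\,dx\le C_R\int_{N_\eps}e_\eps\,d\m_\eps\longrightarrow0\qquad(\eps\to0).
\end{equation}

Now let $R_j\to\infty$. Choose $\eps_j\le1/j$ so small that, with $R=R_j$ and
$\eps=\eps_j$, the resulting objects satisfy $\|E_j\|_{L^1(D)}\le1/j$ and
$\|f_j-f\|_\infty\le1/j$, and so that $N_j\cap\{\rho\le R_j-1\}$ lies within distance
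$1/j$ of $\p P$.

{\sc Step 3: the generators are long.} We claim that $L_j:=\inf_x\lambda_1(x)$ tends to
infinity. Otherwise, along a subsequence, there are generators $\gamma_j$ from the box
which reach $\{\rho=R_j-1\}$ within a bounded affine length $L$. Their initial velocities
lie in a compact set of nonzero vectors, and their $\tilde g$-lengths tend to infinity.

Parametrize them by $\tilde g$-arclength. On any bounded interval they stay in a compact
set, where the $\Gamma_j$ are uniformly bounded. So their unit tangents and the functions
$\log|\gamma_j'|_{\tilde g}$ are uniformly Lipschitz there. By the Arzel\`a--Ascoli
theorem, a subsequence of the curves and of their affine parameters converges in
$C^1_{loc}[0,\infty)$. In the limiting affine parameter we obtain a future directed null
curve $\gamma:[0,b)\to\p P$ with $b\le L$.

The accelerations of the $\gamma_j$ converge weakly-$*$ on compact subintervals. By
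Lemma~\ref{L:approx}(ii), and because closed convex constraints survive weak limits,
$\gamma$ is a geodesic. It has infinite $\tilde g$-length, so it has no endpoint by
non-total imprisonment. It is achronal since it lies in $\p P$. Thus $\gamma$ is an
incomplete null ray in $\p P$, contrary to Definition~\ref{D:horizon}.

{\sc Step 4: conclusion.} Choose $\sigma_0\le\frac12$, independent of $j$, so that for
$\sigma\le\sigma_0$ the generators from the box stay in a fixed compact set and have
$\frac12\le\nu\le2$. On this range $\lambda\le1$. For large $j$ we have
$\lambda_1\ge L_j\ge2$, hence $1-\lambda/\lambda_1\ge\frac12$ there. Consequently the
right side of \eqref{e:ray}, increased by $1/L_j$, is at least
$c\int_0^{\sigma_0}|B_{j,x}|^2d\sigma$ with $c=c(n)>0$. This proves \eqref{e:key} with
$\omega_j=E_j+(n-1)/L_j$.
\end{proof}

\begin{corollary}[Weak comparison for horizons]\label{C:sub}
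In a box, the graph function of a complete future horizon satisfies $\Lop f\ge0$ in the
sense of distributions. That of a complete past horizon satisfies $\Lop f\le0$.
\end{corollary}

\begin{proof}
Lemma~\ref{L:elliptic}(iii) and \eqref{e:key} give
\begin{equation}\label{e:positive}
\Lop_jf_j+\omega_j\m_j\ge(\theta_j+\omega_j)\,\m_j\ge0 .
\end{equation}
The functions $G_j(x)=g_j(f_j(x),x)$ converge uniformly to $G$, and
$\nabla f_j\rightharpoonup\nabla f$ weakly-$*$. The vector field in \eqref{e:L} is affine
in $\nabla f$ and contains no derivatives of $G$. Hence $\Lop_jf_j\to\Lop f$ in
distributions, and $\Lop f\ge0$. Reversing time replaces $(t,f)$ by $(-t,-f)$ and changes
the sign of \eqref{e:L}, which gives the second claim.
\end{proof}

\section{Horizons which touch agree}

\begin{proposition}[Weak Harnack inequality for horizons]\label{P:harnack}
Let $P$ and $F$ be as in Theorem~\ref{T:touch}, and let a box fit both. Write
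$P=\{t<f_-\}$ and $F=\{t>f_+\}$ there. Then $w=f_+-f_-\ge0$, and every ball
$B_{4r}(y)\subset D$ satisfies
\begin{equation}\label{e:harnack}
r^{1-n}\int_{B_{2r}(y)}w\,dx\le C\inf_{B_r(y)}w ,
\end{equation}
with $C$ depending only on $g$ and the box. If $w$ vanishes at one point, then
$f_+=f_-$ and $\Lop f_\pm=0$ throughout $D$.
\end{proposition}

\begin{proof}
We have $w\ge0$ because $P\cap F=\emptyset$. Let $a_\pm$ and $b_\pm$ be the coefficients
of \eqref{e:L} on the two graphs. By Lemma~\ref{L:elliptic}(i),
\[
|(a_+-a_-)\nabla f_-+b_+-b_-|\le Cw .
\]
So the vector field on the left equals $w\beta$, with $\beta$ bounded and measurable.
Corollary~\ref{C:sub} now reads
\[
\dive(a_+\nabla w+w\beta)=\Lop f_+-\Lop f_-\le0 .
\]
The weak Harnack inequality \cite[Thm.~8.18]{GT} holds for nonnegative $W^{1,2}$
supersolutions of uniformly elliptic operators of this form with bounded measurable
coefficients. It requires no sign condition on $\beta$, and it gives \eqref{e:harnack}.
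Hence the closed set $\{w=0\}$ is open in $D$. If it is nonempty then $w\equiv0$, and
$0\le\Lop f_-=\Lop f_+\le0$.
\end{proof}

\section{The common horizon has vanishing second fundamental form}

\begin{proposition}[Local structure]\label{P:structure}
Let $f$ be the graph function of a complete future horizon in a box, and assume
$\Lop f=0$. Then $f\in C^{1,1}$, its graph is null, and $B=0$ a.e. If $g\in C^r$ with
$r\ge1$, then $f\in C^{r+1}$.
\end{proposition}

\begin{proof}
Take $f_j$ from Proposition~\ref{P:approx}, and fix balls $D'\Subset D''\Subset D$. The
nonnegative measures on the left of \eqref{e:positive} converge in distributions to
$\Lop f=0$. Their masses on $D''$ therefore tend to zero. With \eqref{e:key} this gives
\begin{equation}\label{e:small}
|\Lop_jf_j|(D'')\to0,\qquad
\delta_j:=\int_{D''}\int_0^{\sigma_0}|B_{j,x}(\sigma)|^2\,d\sigma\,dx\to0 .
\end{equation}

{\sc Step 1: $B_j\to0$ in measure on $D''$.} For large $j$, choose
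$0<\sigma_j<\delta_j^{1/2}+1/j$ with
$\int_{D''}|B_{j,x}(\sigma_j)|^2dx\le\delta_j^{1/2}$. Fix $\alpha>0$, and let $Z_j$ be the
set of Alexandrov points $x\in D''$ of $f_j$ such that
\[
|B_{j,x}(\sigma_j)|\le\alpha,\qquad\int_0^{\sigma_0}|B_{j,x}(\sigma)|^2d\sigma\le1 .
\]
Chebyshev's inequality gives $|D''\setminus Z_j|\to0$. On $Z_j$, the Cauchy--Schwarz
inequality bounds the Jacobian of $\Psi_{\sigma_j}$ from below by
$\exp(-\sqrt{(n-2)\sigma_j})$. So by \eqref{e:jac},
\[
\m_j(\Psi_{\sigma_j}Z_j)\ge\m_j(D'')-o(1).
\]
On the other hand, $\Psi_{\sigma_j}Z_j$ lies within $C\sigma_j$ of $D''$. The densities of
the $\m_j$ are uniformly bounded above and below, so
$|D''\setminus\Psi_{\sigma_j}Z_j|\to0$. By Lemma~\ref{L:flow}(iv), $|B_j|\le\alpha$ a.e.\
on $\Psi_{\sigma_j}Z_j$. This proves the claim.

{\sc Step 2: passage to the limit.} By \eqref{e:small} and Lemma~\ref{L:elliptic}(i),
Lemma~\ref{L:CZ} of the appendix applies on $D''$. It provides functions $v_j$, bounded in
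$W^{2,2}(D')$, such that $v_j-f_j\to0$ in $W^{1,2}(D')$ and $D^2v_j-(D^2f_j)^{ac}\to0$ in
measure. Here the superscript denotes the density of the absolutely continuous part.

Rellich's theorem gives $\nabla f_j\to\nabla f$ in $L^2(D')$. In particular the graph of
$f$ is null a.e. The $G_j$ are uniformly Lipschitz and converge uniformly, so
$\p G_j\rightharpoonup\p G$ weakly-$*$. The expression $Q$ in \eqref{e:B} is linear in
$\p G$, with coefficients which are continuous in $G$ and $\nabla f$. Hence the $Q_j$ are
uniformly bounded and converge to $Q$ in distributions.

By Step 1 and \eqref{e:B}, $D^2v_j+Q_j\to0$ in measure on $D'$. This sequence is bounded in
$L^2$, so it tends to zero in $L^1$. Since $v_j\to f$ and $D'$ was arbitrary,
\begin{equation}\label{e:final}
D^2f+Q=0\qquad\text{in distributions on }D .
\end{equation}
As $Q$ is bounded, $f\in C^{1,1}$. By continuity the graph is null everywhere, and
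\eqref{e:B} gives $B=0$ a.e.

Finally, let $g\in C^r$ and suppose $f\in C^s$ with $1\le s\le r$. Then $G\in C^s$ and
$Q\in C^{s-1}$, so \eqref{e:final} gives $f\in C^{s+1}$. Induction completes the proof.
\end{proof}

\section{The horizon splits}

\begin{proof}[Proof of Theorem \ref{T:touch}]
The set $\p P\cap\p F$ is closed. A box centered at one of its points fits both $P$ and
$F$. By Proposition~\ref{P:harnack}, the two horizons agree in this box and their common
graph function solves $\Lop f=0$. Thus the intersection is open in both horizons.
Proposition~\ref{P:structure} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $P=I^-(\eta)$ and $F=I^+(\eta)$. Since $\eta$ is achronal, these sets are disjoint
and neither meets $\eta$. Hence $\eta\subset\p P\cap\p F$.

We check that $P$ is escaping. Let $x\ll\eta(s)$ and let $K$ be compact. By non-total
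imprisonment there is $s'>s$ with $\eta(s')\notin K$, and then $x\ll\eta(s')$. On a
timelike curve from $x$ to $\eta(s')$, the points just before the end lie in
$P\setminus K$. The same argument applies to $F$. All null rays are complete, so
Theorem~\ref{T:touch} applies.

It follows that the component $H$ of $\p P\cap\p F$ containing $\eta$ is a component of
both $\p P$ and $\p F$. It is a closed, achronal, totally geodesic null hypersurface
without boundary, and has the stated regularity. Rescale its null tangent field $k$ to
have unit $\tilde g$-length. This preserves $\Lie_kq=0$, because $q(k,\cdot)=0$. The field
$k$ is locally Lipschitz, and it is complete since $H$ is closed. Its integral curves are
inextendible achronal causal curves, so $H$ is ruled by null lines.

Now let $\Sigma$ be a smooth spacelike Cauchy hypersurface. Each integral curve of $k$
meets $\Sigma$ exactly once, and transversally. So $S$ is a $C^{1,1}$ submanifold, and the
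flow of $k$ defines a locally bi-Lipschitz homeomorphism $\Phi:\R\times S\to H$. In
coordinates $y^\alpha$ on $S$, the chain rule holds a.e.\ on $\R\times S$. In particular
$\p_\sigma\p_\alpha\Phi=Dk(\Phi)\,\p_\alpha\Phi$ is locally bounded. Thus for a.e.\ $y$ the
function $q(\p_\alpha\Phi,\p_\beta\Phi)$ is locally Lipschitz in $\sigma$, with derivative
$(\Lie_kq)(\p_\alpha\Phi,\p_\beta\Phi)=0$. Since also
$q(\p_\sigma\Phi,\cdot)=q(k,\cdot)=0$, we conclude that $\Phi^*q=q|_{TS}$ a.e.
\end{proof}

\section{Outlook}

We have not determined whether non-total imprisonment can be dropped for nonsmooth
metrics. It enters mainly through the length bounds in Lemma~\ref{L:optical} and
Proposition~\ref{P:approx}.

The operator \eqref{e:L} makes sense for continuous metrics. Lipschitz continuity is
nevertheless used in three essential places: to bound the curvature error, to keep the
approximating level sets apart, and to compare the coefficients on two different graphs in
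Proposition~\ref{P:harnack}. It would be interesting to know whether a lower regularity
suffices, and whether \eqref{e:L} has a counterpart on the synthetic null hypersurfaces
surveyed in \cite{CMMsurvey}.

\appendix

\section{Concentrations of Hessians under an elliptic constraint}

We use the following weak type $(1,1)$ estimate, a special case of results of
Dong--Escauriaza--Kim \cite{DEK}. Let $D\subset\R^d$ be a ball, $d\ge2$, and let $a$ be a
symmetric, uniformly elliptic, Lipschitz matrix field on $D$. Write
$a:D^2z=a^{il}\p_i\p_lz$. Then
\begin{equation}\label{e:weak11}
|\{|D^2z|>\alpha\}|\le\frac C\alpha\,\|a:D^2z\|_{L^1(D)}
\end{equation}
for all $\alpha>0$ and $z\in W^{2,2}(D)\cap W^{1,2}_0(D)$. The constant depends only on $D$
and on the ellipticity and Lipschitz bounds of $a$. The use of such estimates to exclude
concentration is familiar from De Philippis--Rindler \cite{DPR}.

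\begin{lemma}[Removing concentrations]\label{L:CZ}
Let $D'\Subset D$ be balls in $\R^d$. Let the matrix fields $a_j$, the vector fields $b_j$
and the functions $f_j$ be bounded and Lipschitz on $D$, uniformly in $j$. Assume that the
$a_j$ are symmetric and uniformly elliptic, that each $f_j$ is locally semiconvex, and that
the measures $\mu_j=\dive(a_j\nabla f_j+b_j)$ satisfy $|\mu_j|(D)\to0$. Then there are
functions $v_j$, bounded in $W^{2,2}(D')$, such that $v_j-f_j\to0$ in $W^{1,2}(D')$ and
$D^2v_j-(D^2f_j)^{ac}\to0$ in measure on $D'$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(D)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $D'$. Put $w_j=\chi f_j$.
Then $\dive(a_j\nabla w_j)=\chi\mu_j+\beta_j$, where
\[
\beta_j=-\chi\dive b_j+a_j\nabla f_j\cdot\nabla\chi+\dive(f_ja_j\nabla\chi)
\]
is uniformly bounded. Let $v_j\in W^{1,2}_0(D)$ solve $\dive(a_j\nabla v_j)=\beta_j$. By
\cite[Thms.~8.12 and 8.16]{GT}, the $v_j$ are bounded in $W^{2,2}(D)$ and in $L^\infty(D)$.

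The difference $z_j=w_j-v_j\in W^{1,2}_0(D)$ solves $\dive(a_j\nabla z_j)=\chi\mu_j$.
Testing with uniformly bounded smooth approximations of $z_j$ gives
\[
\int_Da_j\nabla z_j\cdot\nabla z_j\,dx\le C|\mu_j|(D)\to0 .
\]
Hence $z_j\to0$ in $W^{1,2}(D)$. It follows that the measure
\[
\kappa_j:=a_j:D^2z_j=\chi\mu_j-(\dive a_j)\cdot\nabla z_j
\]
satisfies $|\kappa_j|(D)\to0$.

Fix $j$ and let $w_j^r=w_j*\zeta_r$ be a mollification. Since $D^2w_j$ is a finite measure
and $a_j$ is Lipschitz,
\[
a_j:D^2w_j^r-(a_j:D^2w_j)*\zeta_r\to0\quad\text{in }L^1\text{ as }r\to0 .
\]
Also $a_j:D^2w_j=\kappa_j+a_j:D^2v_j$, and the last term lies in $L^1$. Therefore
\[
\limsup_{r\to0}\|a_j:D^2(w_j^r-v_j)\|_{L^1(D)}\le|\kappa_j|(D).
\]
Apply \eqref{e:weak11} to $w_j^r-v_j$. Since $D^2w_j^r\to(D^2w_j)^{ac}$ a.e., Fatou's lemma
gives
\[
|\{|(D^2w_j)^{ac}-D^2v_j|>\alpha\}|\le C|\kappa_j|(D)/\alpha .
\]
The right side tends to zero as $j\to\infty$, and $w_j=f_j$ on $D'$.
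\end{proof}

\end{document}
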